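# A short proof of the steady-state limit theorem for join-the-shortest-queue with abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jhunjhunwala, Zubeldia and Maguluri proved that the scaled stationary queue lengths of a discrete-time join-the-shortest-queue system with abandonment converge, with all moments, to an exponential, truncated normal or normal limit, depending on the load. We give one short proof for all three regimes. An elementary drift lemma, applied twice, supplies the moment bounds, the state space collapse and the boundary estimate. One Taylor expansion then identifies the limit. We also determine exactly how slow the slowest server may be when the limit is nondegenerate.

## 1. The theorem

### Model

Fix positive integers $n$ and $A$. For each $\gamma\in(0,1)$ consider the following Markov chain on $\mathbb Z_+^n$. Given the state $q$, draw independently:

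- arrivals and potential services $(a,s_1,\dots,s_n)\in\{0,\dots,A\}^{n+1}$, with a law depending only on $\gamma$;
- the index $J$ of a shortest queue, breaking ties uniformly;
- abandonments $d_i\sim\mathrm{Bin}(q_i,\gamma)$, for $1\le i\le n$.

The next state is
$$q'=(q+\xi)^+=q+\xi+u,\qquad \xi=ae_J-s-d .$$
The unused service $u$ satisfies $0\le u_i\le A$ and $u_iq_i'=0$.

Write $S,S',D,U,\eta$ for the sums of the coordinates of $q,q',d,u,\xi$. Then
$$S'=S+\eta+U,\qquad \eta=c-D,\qquad c:=a-\sum_i s_i .$$
Since $\mathbb E[S'\mid q]\le(1-\gamma)S+A$, a stationary law exists. Throughout, $q$ has any stationary law, so $q'$ has the same law as $q$. Put
$$\lambda=\mathbb Ea,\qquad \mu_i=\mathbb Es_i,\qquad \nu=\lambda-\sum_i\mu_i,\qquad \sigma_\gamma^2=\operatorname{Var}c .$$
All of these depend on $\gamma$. Limits are taken as $\gamma\downarrow0$ unless stated otherwise. We assume that $v=\lim(\sigma_\gamma^2+\nu)/2$ exists.

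### Statement

Each regime has a scale $\varepsilon$, a centre $\theta$, two constants $b,k$ and an interval $I$.

| Regime | Assumption | $\varepsilon$ | $\theta$ | $b$ | $k$ | $I$ |
|---|---|---|---|---|---|---|
| (a) classic | $\nu/\gamma^\alpha\to-C_f<0$, with $0<\alpha<\frac12$ | $\gamma^\alpha$ | $0$ | $-C_f$ | $0$ | $[0,\infty)$ |
| (b) critical | $\nu/\sqrt\gamma\to C_c\in\mathbb R$ | $\sqrt\gamma$ | $0$ | $C_c$ | $1$ | $[0,\infty)$ |
| (c) overloaded | $\nu/\sqrt\gamma\to\infty$ | $\sqrt\gamma$ | $\nu/(n\gamma)$ | $0$ | $1$ | $\mathbb R$ |

If $v>0$, let $W$ have density on $I$ proportional to
$$\rho(y)=\exp\big((by-ky^2/2)/v\big).$$
If $v=0$, let $W$ be the constant $b^+=\max(b,0)$.

**Theorem 1.** *In regimes (a) and (b), assume*
$$\mu_{\min}/\varepsilon\to\infty,\qquad\text{where }\mu_{\min}=\min_i\mu_i. \tag{H}$$
*In regime (c), assume nothing further. Then $x:=\varepsilon(q-\theta\mathbf 1)$ converges in distribution to $(W/n)\mathbf 1$. Moreover, for all nonnegative integers $m_1,\dots,m_n$ with sum $m$,*
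$$\mathbb E\prod_i x_i^{m_i}\to\mathbb E\big[(W/n)^m\big].$$

With $\sigma^2=\lim\sigma_\gamma^2$ and $\bar\sigma^2=\lim(\sigma_\gamma^2+\nu)$, the law of $W/n$ is:

- in (a), exponential with mean $\sigma^2/(2nC_f)$;
- in (b), $N\big(C_c/n,\ \sigma^2/(2n^2)\big)$ conditioned to be positive;
- in (c), $N\big(0,\ \bar\sigma^2/(2n^2)\big)$.

These are the conclusions of the main theorem of Jhunjhunwala, Zubeldia and Maguluri [1, §3.1]. Their assumptions on $\nu$ imply ours. All comparisons below refer to the November 2022 version of [1].

**The service rates.** The theorem in [1] displays no condition on the $\mu_i$. A footnote takes them to be of constant order for discussion and says that they may also tend to zero. The collapse bound in [1] involves powers of $1/\mu_{\min}$, so its claimed uniformity in $\gamma$ requires $\liminf\mu_{\min}>0$. Condition (H) is weaker than that. Section 4 shows that (H) is necessary when $v>0$, so Theorem 1 covers every nondegenerate case in which the conclusion is true. Section 4 also treats service rates that all tend to zero.

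## 2. Previous work and what is new

The only earlier proof of the three-regime theorem that I know is that of [1]. It uses the transform method of Hurtado-Lange and Maguluri [2]. The recent tutorial [3] presents this method, including its application to a single server with abandonment.

Wang and Maguluri [4] study the continuous-time Markovian analogue in regime (c). They obtain Wasserstein-$p$ bounds, tail bounds and collapse in all moments. These results are quantitatively finer, but do not cover the present model or regimes (a) and (b).

For one server, see Ward and Glynn [5] for diffusion limits and Lee, Ward and Ye [6] for stationary convergence. Without abandonment, the exponential limit is treated in [2, 7, 8].

The contribution here is a simpler proof.

| Task | In [1] | Here |
|---|---|---|
| Moment bounds | Uniform exponential moments, through three coupled single-server processes and further one-step couplings | Lemma 2 applied to $q-\theta\mathbf 1$ |
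| Collapse | A separate second-moment theorem, proved through five claims | Lemma 2 applied to $q_\perp$ |
| Boundary term | A lemma for each regime | The same application of Lemma 2 |
| Limit law | Three expansions and three transform equations | One expansion with compactly supported test functions |

Three observations make this possible.

1. The abandonments per slot have bounded moments for a reason that involves neither service nor routing. Hölder's inequality then replaces all couplings.
2. Reflection at zero does not increase the distance to $\theta\mathbf 1$ or to the diagonal. The amount by which it decreases the second distance controls the boundary term.
3. In regime (c) the scaled boundary eventually leaves the support of any compactly supported test function. That regime therefore needs no separate argument.

The proof also gives collapse in all moments in all three regimes, and it works under the sharp condition (H). It does not give convergence of moment generating functions, which is an intermediate result in [1] and not part of the theorem.

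The general tools are standard. The orthogonal decomposition and the use of $u_iq_i'=0$ follow Eryilmaz and Srikant [7]. Lemma 2 is an elementary stationary relative of the drift bounds in [9, 10]. The Taylor expansion is the generator form of Stein's method [11], and Zhou and Shroff [8] isolated the boundary term $\mathbb E[US']$ in that framework. The last step uses Stein's density characterization [12]. No result from these papers is assumed.

## 3. Proof of Theorem 1

Take $\gamma$ small. Constants $C,K,c_0$, and those implied by $O(\cdot)$, do not depend on $\gamma$. Write $|\cdot|$ for the Euclidean norm and $z_\perp$ for the component of $z$ orthogonal to $\mathbf 1$. In every regime,
$$b_\gamma:=\frac{\nu-n\gamma\theta}{\varepsilon}\to b,\qquad k_\gamma:=\frac{\gamma}{\varepsilon^2}\to k,$$
and $\kappa:=\mu_{\min}+\nu/n$ satisfies $\kappa/\varepsilon\to\infty$ and $0<\kappa\le A$. Put
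$$X=\sum_i x_i=\varepsilon(S-n\theta),\qquad X'=\varepsilon(S'-n\theta).$$

### Step 1. The increments have bounded moments

We have $S'\le S-D+A$, and $S-D\sim\mathrm{Bin}(S,1-\gamma)$ given $q$. Hence, for $z\ge0$,
$$\mathbb E\big[(1+z)^{S'}\mid q\big]\le e^{Az}\big(1+(1-\gamma)z\big)^S .$$
Iterating over $t$ slots, starting with $z=\gamma$, gives
$$\mathbb E\big[(1+\gamma)^{S(t)}\mid q(0)\big]\le e^{A}\big(1+\gamma(1-\gamma)^t\big)^{S(0)}.$$
The right side tends to $e^A$ as $t\to\infty$. Stationarity and bounded convergence give $\mathbb E\min\{M,(1+\gamma)^S\}\le e^A$ for every $M$. Therefore
$$\mathbb E\,2^D=\mathbb E(1+\gamma)^S\le e^A .$$
In particular, $q$ has finite moments for each $\gamma$. Since $|\xi|$ and $|\eta|$ are at most $(n+1)A+D$,
$$\mathbb E|\xi|^p+\mathbb E|\eta|^p=O(1)\quad\text{for every }p\ge1. \tag{1}$$

### Step 2. A drift lemma

**Lemma 2.** *Let the random vectors $Z,Z',\zeta$ and the number $\delta>0$ depend on $\gamma$. Suppose that $Z$ and $Z'$ have the same law, with all moments finite. Suppose also that $\delta=O(1)$, that $\mathbb E|\zeta|^p=O(1)$ for every $p\ge 1$, and that*
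$$|Z'|\le|Z+\zeta|,\qquad \mathbb E[\langle Z,\zeta\rangle\mid Z]\le K-\delta|Z| .$$
*Then $\mathbb E|Z|^p=O(\delta^{-p})$ for every $p\ge2$, and*
$$\mathbb E\big[|Z+\zeta|^4-|Z'|^4\big]=O(\delta^{-2}).$$

*Proof.* The Hessian of $|z|^{p+1}$ has norm $p(p+1)|z|^{p-1}$. Taylor's formula gives
$$|z+h|^{p+1}-|z|^{p+1}\le(p+1)|z|^{p-1}\langle z,h\rangle+C\big(|z|^{p-1}|h|^2+|h|^{p+1}\big).$$
Let $r=(\mathbb E|Z|^p)^{1/p}$. By Hölder's inequality, $\mathbb E[|Z|^{p-1}(1+|\zeta|^2)]\le Cr^{p-1}$. Substitute $z=Z$ and $h=\zeta$, take expectations, and use $\mathbb E|Z|^{p+1}=\mathbb E|Z'|^{p+1}$:
$$0\le\mathbb E\big[|Z+\zeta|^{p+1}-|Z'|^{p+1}\big]\le-\delta r^p+C(r^{p-1}+1).$$
Thus $r\le\max(1,2C/\delta)=O(1/\delta)$. The same display with $p=3$ now gives the second claim. ∎

### Step 3. Two applications of the lemma

We have $q_J=q_{\min}$ and $\lambda=\sum_i(\mu_i+\nu/n)$. So, for every real $w$,
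$$\big\langle q-w\mathbf 1,\ \mathbb E[\xi\mid q]\big\rangle
=-\sum_i\Big(\mu_i+\frac\nu n\Big)(q_i-q_{\min})+\sum_i(q_i-w)\Big(\frac\nu n-\gamma q_i\Big). \tag{2}$$
The first term on the right is at most $-\kappa|q_\perp|$, because
$$|q_\perp|\le|q-q_{\min}\mathbf 1|\le\sum_i(q_i-q_{\min}).$$
In both applications $Z$ is a function of $q$, so it suffices to check the drift condition given $q$. Step 1 supplies the moment hypotheses.

**Moment bounds.** Take $Z=q-\theta\mathbf 1$, $Z'=q'-\theta\mathbf 1$ and $\zeta=\xi$. Since $\theta\ge0$, we have $|y^+-\theta|\le|y-\theta|$ for all real $y$. Hence $|Z'|\le|Z+\zeta|$.

For $w=\theta$, the last sum in (2) equals
$$b_\gamma X/n-k_\gamma|x|^2 .$$
This is at most $K-c_0|x|$ for some $K,c_0>0$. In (a), the reason is that $X\ge|x|$ and $b_\gamma\to b<0$. In (b) and (c), the reason is that $k_\gamma=1$ and $b_\gamma$ is bounded. Lemma 2 with $\delta=c_0\varepsilon$ gives
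$$\mathbb E|x|^p=O(1)\quad\text{for every }p\ge2. \tag{3}$$

**Collapse.** Take $Z=q_\perp$, $Z'=q'_\perp$ and $\zeta=\xi_\perp$. For $w=S/n$, the left side of (2) is $\mathbb E[\langle Z,\zeta\rangle\mid q]$, and the last sum is $-\gamma|q_\perp|^2\le0$. So the drift condition holds with $\delta=\kappa$.

Since $\langle q',u\rangle=0$, we have $\langle q'_\perp,u_\perp\rangle=-US'/n$. Therefore
$$|Z+\zeta|^2=|q'_\perp-u_\perp|^2\ge|Z'|^2+2US'/n ,$$
and Lemma 2 applies. If $U>0$, then some $q_i'$ is zero, which forces $|Z'|\ge S'/n$. Squaring the last display thus gives
$$|Z+\zeta|^4-|Z'|^4\ge4U(S'/n)^3 .$$
The two conclusions of Lemma 2 yield
$$\mathbb E|q_\perp|^p=O(\kappa^{-p})\quad(p\ge2),\qquad \mathbb E\big[U(S')^3\big]=O(\kappa^{-2}). \tag{4}$$

### Step 4. The limiting equation

Given $q$, the variables $c$ and $D\sim\mathrm{Bin}(S,\gamma)$ are independent. Hence
$$\Delta:=\mathbb E[\eta\mid q]=\nu-\gamma S=\varepsilon(b_\gamma-k_\gamma X),$$
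$$\mathbb E[\eta^2\mid q]=\sigma_\gamma^2+(1-\gamma)(\nu-\Delta)+\Delta^2 .$$
By (3), $\mathbb E\Delta^2=O(\varepsilon^2)$, so $\mathbb E[\eta^2\mid q]\to2v$ in $L^1$. Also, $\mathbb ES'=\mathbb ES$ gives
$$0\le\mathbb EU=\varepsilon(k_\gamma\mathbb EX-b_\gamma)=O(\varepsilon). \tag{5}$$
By Hölder's inequality, (4) and (5),
$$\mathbb E[U(S'+U)]\le(\mathbb EU)^{2/3}\big(\mathbb E[U(S')^3]\big)^{1/3}+nA\,\mathbb EU
=O\big((\varepsilon/\kappa)^{2/3}+\varepsilon\big)\to0. \tag{6}$$

Call $f\in C_c^\infty(\mathbb R)$ *admissible* if $f(0)=0$ or if we are in regime (c). Fix an admissible $f$ and a primitive $F$, which is bounded.

Let $y_0=-\varepsilon n\theta$, the value of $X$ when the system is empty. Then $f(y_0)=0$ for small $\gamma$. Indeed, $y_0=0$ in (a) and (b), while $y_0=-\nu/\sqrt\gamma\to-\infty$ in (c). The two points
$$X'=y_0+\varepsilon S',\qquad X+\varepsilon\eta=y_0+\varepsilon(S'-U)$$
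are $\varepsilon U$ apart, and between them $|f|\le\|f'\|_\infty\,\varepsilon(S'+U)$. Since $\mathbb EF(X)=\mathbb EF(X')$, estimate (6) gives
$$\varepsilon^{-2}\,\big|\mathbb E[F(X+\varepsilon\eta)-F(X)]\big|\le\|f'\|_\infty\,\mathbb E[U(S'+U)]\to0 .$$
On the other hand, Taylor's formula and (1) give
$$\varepsilon^{-2}\,\mathbb E[F(X+\varepsilon\eta)-F(X)]
=\mathbb E\Big[(b_\gamma-k_\gamma X)f(X)+\tfrac12\mathbb E[\eta^2\mid q]\,f'(X)\Big]+O(\varepsilon).$$

By (3), the laws of $X$ are tight. Any subsequential limit $V$ takes values in $I$. By the last two displays, it satisfies
$$\mathbb E\big[vf'(V)+(b-kV)f(V)\big]=0\quad\text{for every admissible }f. \tag{7}$$

### Step 5. Identifying the limit

Suppose $v>0$. Given $h\in C_c^\infty(\mathbb R)$ with $\int_I h\rho=0$, put
$$f(y)=-\frac1{v\rho(y)}\int_y^\infty h\rho .$$
Since $v\rho'=(b-ky)\rho$, we have $vf'+(b-ky)f=h$. The function $f$ is smooth and vanishes near $+\infty$. In (c) it also vanishes near $-\infty$, so it is admissible. In (a) and (b) we have $f(0)=0$, and a smooth cutoff to the left of $-1$ makes $f$ admissible without changing it near $I$.

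So (7) gives $\mathbb Eh(V)=0$. The linear functional $h\mapsto\mathbb Eh(V)$ on $C_c^\infty(\mathbb R)$ thus vanishes on the kernel of $h\mapsto\int_Ih\rho$, and is therefore a constant multiple of it. This says that $V$ has the law of $W$.

Suppose $v=0$. Then (7), applied to all $f$ supported away from $0$, shows that $V(b-kV)=0$ almost surely. Since $V\in I$, it follows that $V=0=b^+$, except in regime (b) with $b>0$. In that case $V\in\{0,b\}$, and (3) and (5) give $\mathbb EV\ge b$. So again $V=b^+$.

Every subsequential limit has the law of $W$, so $X\Rightarrow W$. Finally,
$$x=(X/n)\mathbf 1+\varepsilon q_\perp,$$
and $\mathbb E|\varepsilon q_\perp|^2=O(\varepsilon^2/\kappa^2)\to0$ by (4). Hence $x\Rightarrow(W/n)\mathbf 1$. By (3), every monomial in $x$ is uniformly integrable, so all mixed moments converge. ∎

## 4. The condition on the service rates

This section is not needed for Theorem 1. We use Step 1, Lemma 2 and identity (2), none of which depends on (H).

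**Proposition 3 (necessity).** *In regime (a) or (b) with $v>0$, the conclusion of Theorem 1 implies (H).*

*Proof.* Suppose that the conclusion holds and (H) fails. After relabelling, $\mu_1=O(\varepsilon)$ along a sequence $\gamma\to0$. Put $G=S-nq_1$ and $G'=S'-nq_1'$. Convergence of first and second moments gives $\mathbb ES=O(1/\varepsilon)$ and $\varepsilon\,\mathbb E|G|\to0$.

Since $\gamma\le\varepsilon^2$, the quantities $|\nu|$, $\mathbb ED=\gamma\,\mathbb ES$ and $\mathbb EU=\mathbb ED-\nu$ are all $O(\varepsilon)$. By stationarity,
$$\mathbb E|q_1'-q_1|=2\,\mathbb E(q_1-q_1')^+\le2(\mu_1+\mathbb ED)=O(\varepsilon).$$
Hence $G'-G=c-D+U-n(q_1'-q_1)$ differs from $c-\nu$ by $O(\varepsilon)$ in $L^1$.

Fix $\tau>0$ and sum over $T=\lfloor\tau/\varepsilon^2\rfloor$ slots of the stationary chain:
$$\mathbb E\Big|\varepsilon\sum_{t=0}^{T-1}(c(t)-\nu)\Big|\le2\varepsilon\,\mathbb E|G|+C\tau ,$$
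where $C$ does not depend on $\tau$. The $c(t)$ are i.i.d. and uniformly bounded, with variance tending to $2v$. By the Lindeberg central limit theorem and boundedness in $L^2$, the left side tends to $2\sqrt{v\tau/\pi}$. So $2\sqrt{v\tau/\pi}\le C\tau$ for every $\tau>0$, which is false for small $\tau$. ∎

For example, take $n=2$ and $s_1=0$, and let $a,s_2$ be independent fair Bernoulli variables. This system is in regime (b), and the conclusion fails. Some condition on the service rates is therefore unavoidable.

Now let the whole vector of service rates tend to zero, as in the footnote of [1]. Theorem 1 already covers regime (c). In (a) and (b) we then have $v=0$, and (H) can be relaxed.

**Proposition 4 (vanishing rates).** *Suppose $\max_i\mu_i\to0$. Then the conclusion of Theorem 1 holds in (b) without (H). It holds in (a) if $\liminf\mu_{\min}/\varepsilon>0$.*

The condition in (a) is automatic when the $\mu_i$ are within constant factors of each other, because $\sum_i\mu_i\ge|\nu|$.

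*Proof.* Put $w=\nu^+/(n\gamma)$ and $Z=q-w\mathbf 1$, so that $\varepsilon w\to b^+/n$. Let $R=\langle Z,\mathbb E[\xi\mid q]\rangle$. If $\nu\ge0$, then (2) gives $R\le-\gamma|Z|^2$. If $\nu<0$, then $Z=q$ and
$$R=\nu q_{\min}-\sum_i\mu_i(q_i-q_{\min})-\gamma|q|^2\le-\min(|\nu|/n,\mu_{\min})\,S-\gamma|q|^2 .$$
Thus $R\le-c_0|\varepsilon Z|$ in (a), and $R\le-|\varepsilon Z|^2$ in (b). As in Step 3, Lemma 2 bounds all moments of $\varepsilon Z$.

In particular, $\mathbb ED=\gamma\,\mathbb ES\to0$. Since $\lambda$ and the $\mu_i$ also tend to zero, $\mathbb E|\xi|\to0$. By (1), $\mathbb E|\xi|^2\to0$ as well. Stationarity and $|q'-w\mathbf 1|\le|Z+\xi|$ give $\mathbb E|Z|^2\le\mathbb E|Z+\xi|^2$, that is,
$$-2\,\mathbb ER\le\mathbb E|\xi|^2\to0 .$$
So $\varepsilon Z\to0$ in probability, and $x=\varepsilon Z+\varepsilon w\mathbf 1\to(b^+/n)\mathbf 1$ with all moments. ∎

I do not classify the remaining degenerate cases, in which $v=0$ and neither Theorem 1 nor Proposition 4 applies. They have $\liminf\mu_{\min}=0$, so they also lie outside the proof in [1].
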